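\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\vw}{\mathsf v}
\newcommand{\cE}{\mathcal E}

\begin{document}
\title{Exact Accuracy Limits of Velocity-aided IMU-based Tilt and Attitude Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines how accurately the tilt of an arbitrarily accelerated rigid body can be estimated from an inertial measurement unit (IMU) and a body-frame velocity sensor with bounded errors. The case without a velocity sensor is included. For the full nonlinear model, the smallest worst-case error over all causal estimators is computed exactly, at every time, whenever it is less than a right angle. It is given by a scalar differential equation and is reached by an explicit filter that needs no initialization. Two kinds of additional information are then studied. (i) The limit does not improve if the IMU errors are known to be constant biases and the world-frame trajectory is measured perfectly. (ii) A magnetometer improves it if and only if its error is below an explicit threshold. Finally, the optimal error for the complete attitude is obtained, exactly for a perfect magnetometer and up to a second-order remainder in general.
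\end{abstract}
\maketitle

\section{Introduction}

Drones and legged robots must know the direction of gravity in their own frame, which we call the tilt. An accelerometer indicates this direction when the body accelerates little, and complementary filters rest on that approximation \cite{Mahony}. For dynamic motions, a common remedy is to measure the linear velocity as well.

Much is known about convergence in this setting. With body-frame velocity, Hua, Martin and Hamel \cite{Hua} obtained almost global convergence, and Martin et al.\ \cite{Martin} obtained global exponential convergence by leaving the unit sphere. Benallegue et al.\ \cite{Ben} combined these advantages in a family of two-step observers, with a gain that sets the influence of the magnetometer on the tilt. Other works treat world-frame velocity with a gyrometer bias \cite{BT}, general aiding sensors \cite{BBH,Tutorial}, and Pitot tubes \cite{Pitot}.

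Convergence theorems do not say how small the error can be made with imperfect sensors. The practical choices discussed in \cite{Ben}, such as the order of the filter and the use of the magnetometer, therefore had to be made by simulation. For bodies carrying direction sensors there are set-membership estimators \cite{Sanyal} and Cram\'er--Rao bounds \cite{BB}. Worst-case optimal estimation is well developed for linear models \cite{MR}, including those of inertial navigation \cite{Matasov}. To our knowledge, the best achievable accuracy was not known for the nonlinear problem of an accelerated body, with or without velocity aiding.

We solve this problem for bounded errors. Let $\eps,\eta,\delta$ bound the errors of the gyrometer, the accelerometer and the velocity sensor, and let $V$ bound the speed. We find the exact optimal tilt error $\Theta$, together with the optimal transient and an optimal estimator (Theorem~\ref{th:main}). For accurate sensors,
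\begin{equation}\label{eq:law}
\Theta\approx\frac{\eta+\eps\sqrt{V^2-\delta^2}}{g}+2\sqrt{\frac{\eps\delta}{g}} .
\end{equation}
We then show that neither bias estimation nor perfect satellite positioning can lower this bound (Theorem~\ref{th:bias}). We determine exactly when a magnetometer lowers it (Theorem~\ref{th:mag}), and we treat the complete attitude (Theorem~\ref{th:att}).

Two ingredients come from earlier work. Averaging the accelerometer in a frame propagated by the gyrometer is used in inertial alignment \cite{WuPan} and in the filter of Laidig and Seel \cite{VQF}. Also, if angles are linearized and the coupling between gyrometer error and velocity is dropped, tilt estimation becomes differentiation of a noisy signal. The last term of \eqref{eq:law} is then Landau's constant \cite{Landau}, attained by a finite difference; see Seeber and Haimovich \cite[Proposition 3.1 and Theorem 4.1]{SH}. Our contribution is the exact solution without these simplifications. The set of admissible motions is not convex, so the duality theory of \cite{MR} does not apply directly. We construct a planar maneuver and a filter that certify each other's optimality against all three-dimensional motions.

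\section{Problem statement}

\subsection{Frames and measurements}

We use the model of \cite{Ben}, with measurement errors. Let $R\in SO(3)$ be the orientation of the sensor, $v$ its velocity in the sensor frame, and $\vw=Rv$ its velocity in the world frame. The angular velocity $\omega$ is defined by $\dot R=RS(\omega)$, where $S(\omega)p=\omega\times p$. The upward vertical is $e_z$, the gravity constant is $g>0$, and the unit vector $m$ is the known direction of the magnetic field. The tilt is $x=R^Te_z\in\Sp$.

A \emph{motion} is a pair $(R,v)$ of absolutely continuous functions with $\|v\|\le V$. The initial state, the angular velocity and the acceleration are unrestricted. The readings are
\begin{equation}\label{eq:meas}
\begin{aligned}
y_g&=\omega+n_g, & \|n_g\|&\le\eps,\\
y_a&=\dot v+\omega\times v+gR^Te_z+n_a, & \|n_a\|&\le\eta,\\
y_v&=v+n_v, & \|n_v\|&\le\delta,\\
y_m&=R^Tm+n_m, & \|n_m\|&\le\mu .
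\end{aligned}
\end{equation}
The errors are arbitrary measurable functions. The first two bounds hold almost everywhere and the last two everywhere. The constants $\eps>0$, $\eta\ge0$, $0<\delta\le V$ and $\mu\ge0$ are known. An \emph{experiment} is a motion together with such errors. An IMU without velocity sensor corresponds to $\delta=V$, since one may then set $y_v=0$.

An \emph{estimator} at time $t$ is any function of the readings on $[0,t]$. Its worst-case error is the supremum of its error over all experiments. We denote the infimum of the worst-case error over all estimators by
\begin{itemize}
\item $\cE(t)$ for the tilt, when $y_m$ is not available;
\item $\cE_m(t)$ for the tilt, when $y_m$ is available;
\item $\mathcal A(t)$ for the attitude $R$, when $y_m$ is available.
\end{itemize}
The tilt error is the angle $\angle(\hat x,x)$, and the attitude error is the rotation angle of $R\hat R^T$.

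\subsection{State definition and dynamics}

Let $Q\in SO(3)$ solve $\dot Q=QS(y_g)$ from any initial value. This \emph{gyrometer frame} is known to the estimator. Define
\[
E=QR^T,\quad u=Ee_z=Qx,\quad w=Qv,\quad \Omega=Qn_g,\quad \nu=Qn_a .
\]
Differentiation and \eqref{eq:meas} give
\begin{equation}\label{eq:dyn}
\dot E=S(\Omega)E,\qquad \dot u=\Omega\times u,\qquad
Qy_a=gu+\dot w-\Omega\times w+\nu .
\end{equation}
In particular, $u$ moves on $\Sp$ at speed at most $\eps$, however fast the body turns.

\subsection{Basic facts and notation}

We use two elementary facts.
\begin{itemize}
\item[(F1)] If two experiments have the same readings and the quantities to be estimated are at distance $2\theta$, every estimator has error at least $\theta$ on one of them.
\item[(F2)] Let $u\in\Sp$, $U\in\mathbb R^3$ and $0\le\theta<\pi/2$. Suppose that $u\cdot U>0$, and that $d\cdot U\ge0$ for all $d\in\Sp$ with $d\cdot u\ge\sin\theta$. Then $\angle(U,u)\le\theta$.
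\end{itemize}
The first is the triangle inequality. For the second, write $U/\|U\|=\cos\beta\,u+\sin\beta\,e$ with a unit vector $e\perp u$ and $0\le\beta<\pi/2$, and take $d=\sin\theta\,u-\cos\theta\,e$. This gives $\sin(\theta-\beta)\ge0$.

We set $\zeta(\xi)=\sqrt{\max(V^2-\xi^2,0)}$ and
\[
\zeta_0=\zeta(\delta),\qquad \rho=\eta+\eps\zeta_0,\qquad \phi_0=\arcsin\min(1,\rho/g).
\]

\section{Tilt estimation}

The magnetometer is not used in this section.

\subsection{The limiting angle}

For $\alpha\in[\phi_0,\pi/2)$, consider the scalar equation
\begin{equation}\label{eq:ode}
\dot\xi(s)=g\sin(\alpha+\eps s)-\eta-\eps\,\zeta(\xi(s)),\qquad \xi(0)=-\delta .
\end{equation}
Let $T_\alpha$ be the first time at which $\xi=\delta$ or $\alpha+\eps s=\pi/2$, and put $\theta_\alpha=\alpha+\eps T_\alpha$. For $\alpha=\pi/2$, put $T_\alpha=0$ and $\theta_\alpha=\pi/2$. Define
\begin{equation}\label{eq:Theta}
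\Theta=\theta_{\phi_0},\qquad T=T_{\phi_0},\qquad
\Theta_t=\inf\{\theta_\alpha:\ \phi_0\le\alpha\le\pi/2,\ T_\alpha\le t\}.
\end{equation}

Equation \eqref{eq:ode} describes a body that leans at rate $\eps$, slowly enough for the gyrometer to read zero. Gravity builds up a lateral velocity, which stays hidden until it has crossed the error band $[-\delta,\delta]$. The body uses the rest of its allowed speed to delay this crossing.

\begin{lem}\label{lem:ode}
The solution of \eqref{eq:ode} on $[0,T_\alpha]$ is unique and strictly increasing, and $\zeta(\xi(\cdot))$ is absolutely continuous. If $\theta_\alpha<\pi/2$, the equation
\begin{equation}\label{eq:K}
\dot K=-\eps\,\frac{\xi}{\zeta(\xi)}\,K,\qquad K=1\ \text{at the time when }\xi=0,
\end{equation}
defines a positive function on $(0,T_\alpha)$ that extends to an absolutely continuous function on $[0,T_\alpha]$.
\end{lem}

The proof is in Section~\ref{app:ode}.

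\subsection{Optimal estimator}

Suppose $\theta_\alpha<\pi/2$. For $t\ge T_\alpha$, define
\begin{equation}\label{eq:est}
\begin{aligned}
U(t)&=\int_0^{T_\alpha}K(s)\,(Qy_a)(t-T_\alpha+s)\,ds
-K(T_\alpha)\,(Qy_v)(t)+K(0)\,(Qy_v)(t-T_\alpha),\\
\hat x(t)&=Q(t)^TU(t)/\|U(t)\| .
\end{aligned}
\end{equation}
Each estimate uses a weighted average of the accelerometer and only two velocity samples.

\begin{thm}\label{th:main}
The following statements hold.
\begin{enumerate}
\item If $\theta_\alpha<\pi/2$, then $U(t)\ne0$ and $\angle(\hat x(t),x(t))\le\theta_\alpha$ in every experiment, for all $t\ge T_\alpha$.
\item For every $t>0$,
\[
\min\{\cE(t),\pi/2\}=\Theta_t\ge\Theta .
\]
In particular, if $\Theta<\pi/2$, then $\cE(t)=\Theta$ for all $t\ge T$, and \eqref{eq:est} with $\alpha=\phi_0$ is optimal.
\item If estimates in $\mathbb R^3$ are allowed and the error is the Euclidean distance, the optimal worst-case error is $\sin\Theta_t$ for every $t>0$.
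\item $\Theta=\phi_0+(2+o(1))\sqrt{\eps\delta/g}$ as $\phi_0\to0$ and $\eps\delta/g\to0$.
\end{enumerate}
\end{thm}

The proof is in Section~\ref{app:main}. When $\Theta=\pi/2$, no estimator can guarantee an error smaller than a right angle, however long it runs. When $\Theta<\pi/2$, the normalization in \eqref{eq:est} is never singular. This contrasts with the unconstrained estimate of \cite{Martin}, whose possible vanishing motivated the second step in \cite{Ben}.

\begin{rem}\label{rem:acc}
Large accelerations are not what limits the accuracy. Let $\delta<V$, $\Theta<\pi/2$ and $A_0=g\sin\Theta-\eta$. The motions that force the error $\Theta$ can be chosen with $\|\omega\|\le\eps$ and
\[
\|\dot\vw\|\le A_0(1+\delta/\zeta_0)+\eps\delta ;
\]
see Section~\ref{app:main}. A known acceleration bound above this value therefore does not change the limit $\Theta$. A bound $A<A_0$ does change it, since the direction of $y_a$ then has error at most $\arcsin((A+\eta)/g)<\Theta$.
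\end{rem}

\subsection{Constant biases and world-frame aiding}

One might expect to do better by estimating biases or by adding a positioning system. In the worst case, this is impossible.

\begin{thm}\label{th:bias}
Suppose that $n_g$ and $n_a$ are known to be constant, and that the estimator also receives the exact world-frame position and velocity on $[0,t]$. Then every tilt estimator still has worst-case error at least $\Theta$, for every $t>0$.
\end{thm}

The proof is in Section~\ref{app:bias}. It uses fast rotations about one body axis, and it does not contradict convergence results that assume persistent excitation or a magnetometer.

The theorem separates the two kinds of velocity aiding. Without a magnetometer, an IMU with perfect world-frame aiding has the same guarantee as an IMU alone, about $\eta/g+2\sqrt{\eps V/g}$. An accurate body-frame sensor reduces this to about $(\eta+\eps V)/g$.

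\subsection{Two-step finite-dimensional realization}

The filter \eqref{eq:est} stores a window of data, and its output may be discontinuous. Both features can be removed at an arbitrarily small cost.

Assume $\Theta<\pi/2$, take $\alpha=\phi_0$ and fix an integer $N\ge1$. Evaluate $U$ only at the times $t_j=T+jT/N$, $j\ge0$. This requires $Q$, a clock and $N$ periodically reset integrators in $\mathbb R^3$. On $[t_j,t_{j+1})$, set $\hat x'(t)=Q(t)^TU(t_j)/\|U(t_j)\|$. Then apply the second step of \cite{Ben}, with a gain $\gamma>\eps$:
\begin{equation}\label{eq:second}
\dot{\hat x}=-y_g\times\hat x+\gamma\big(\hat x'-(\hat x\cdot\hat x')\hat x\big),\qquad \hat x(T)=\hat x'(T).
\end{equation}

\begin{prop}\label{pr:fin}
Suppose $\bar\theta=(1+1/N)\Theta+\arcsin(\eps/\gamma)<\pi/2$. The solution of \eqref{eq:second} is continuous, stays on $\Sp$, and satisfies $\angle(\hat x,x)\le\bar\theta$ for all $t\ge T$ in every experiment.
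\end{prop}

The proof is in Section~\ref{app:props}.

\section{Attitude estimation}

We now add the magnetometer. Changing the signs of $m$ and $y_m$ if necessary, assume that $m_z=m\cdot e_z\ge0$. Put $m_h=\sqrt{1-m_z^2}$.

\subsection{Influence of the magnetometer on the tilt}

The observers of \cite{Hua,Martin} keep the tilt independent of the magnetometer, and \cite{Ben} makes the dependence adjustable. The next result says exactly when independence costs nothing.

\begin{thm}\label{th:mag}
Assume $\Theta<\pi/2$ and $t\ge T$. Let $\mu^*=\max(\mu_1,\mu_2)$, where
\begin{equation}\label{eq:mu}
\mu_1=\frac{m_z\sin(\Theta-\phi_0)}{\cos\phi_0+\cos\Theta},\qquad
\mu_2=m_z\sin\Theta-m_h\cos\Theta .
\end{equation}
\begin{enumerate}
\item If $\mu\ge\mu^*$, then $\cE_m(t)=\Theta$. It is optimal to ignore the magnetometer.
\item If $\mu<\mu^*$, then $\cE_m(t)<\Theta$. Adding a suitable combination of two magnetometer samples to $U$ gives a strictly smaller worst-case error.
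\end{enumerate}
\end{thm}

The proof is in Section~\ref{app:mag}. For accurate sensors away from the magnetic poles, $\mu^*\approx m_z\sqrt{\eps\delta/g}$. On the magnetic equator, even a perfect magnetometer does not improve the worst-case tilt error.

\subsection{Complete attitude}

Assume $m_h>0$ and let $m^\perp=(e_z-m_zm)/m_h$, a unit vector orthogonal to $m$. By \eqref{eq:meas},
\begin{equation}\label{eq:virtual}
y_a-gm_zy_m=\dot v+\omega\times v+gm_hR^Tm^\perp+(n_a-gm_zn_m).
\end{equation}
This has the form of an accelerometer reading in which $e_z$, $g$ and $\eta$ are replaced by
\[
m^\perp,\qquad g'=gm_h,\qquad \eta'=\eta+gm_z\mu .
\]
Let $\Theta'$ and $T'$ be given by \eqref{eq:Theta} for these constants. If $\Theta'<\pi/2$, the optimal filter \eqref{eq:est} for these constants, applied to \eqref{eq:virtual}, returns a unit vector $\hat e$ within $\Theta'$ of $R^Tm^\perp$.

Define $\hat R$ by the TRIAD rule \cite{Shuster}: $\hat R^Tm$ is the direction of $y_m$, and $\hat R^Tm^\perp$ is the direction of the projection of $\hat e$ on the plane orthogonal to $y_m$. In degenerate cases, choose $\hat R$ arbitrarily.

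\begin{thm}\label{th:att}
Assume $m_h>0$, $\Theta'<\pi/2$ and $t\ge T'$. Put $r=\sqrt{\mu^2+\Theta'^2}$.
\begin{enumerate}
\item There is an absolute constant $C$ such that
\[
\arccos\frac{\cos\Theta'}{\sqrt{1+\mu^2}}\le\mathcal A(t)\le r+Cr^2 ,
\]
and $\hat R$ achieves the upper bound. Hence $\mathcal A(t)=r+O(r^2)$ as $r\to0$.
\item If $\mu=0$, then $\mathcal A(t)=\Theta'$ and $\cE_m(t)=\arcsin(m_h\sin\Theta')$.
\end{enumerate}
\end{thm}

The proof is in Section~\ref{app:att}. By item 2, the most a magnetometer can do for the tilt, at leading order, is to multiply the last term of \eqref{eq:law} by $\sqrt{m_h}$.

\section{Comparisons}

\subsection{Orders of magnitude}

Take $\eps=0.1^\circ/\mathrm s$, $\eta=0$, $V=2$ m/s and $g=9.81$ m/s$^2$. The leading-order formulas give the following rounded values, away from the magnetic poles.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Velocity sensor & $\Theta$ & $T$ & $\mu^*/m_z$\\ \hline
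none & $2.2^\circ$ & 22 s & 0.019\\
$\delta=0.2$ m/s & $0.70^\circ$ & 6.8 s & 0.006\\
$\delta=0.02$ m/s & $0.24^\circ$ & 2.2 s & 0.002\\ \hline
\end{tabular}
\end{center}
In the last row, a magnetometer helps only if its error is below $0.2\%$ of the field. The worst maneuver in that row has an acceleration of about $0.04$ m/s$^2$.

\subsection{Comparison with earlier tilt estimators}

Let $\hat x_2'$ be the first-step estimate of the $n$-th order observer of \cite{Ben}. As noted there, the case $n=2$ corresponds to \cite{Martin}. We use a single repeated pole, as in the simulations of \cite{Ben}.

\begin{prop}\label{pr:comp}
Let $\eta=0$, fix $\delta,V,n$ and $\varsigma>0$, and place the pole at $-\varsigma\sqrt{g\eps/\delta}$. As $\eps\to0$, the supremum over experiments of $\limsup_{t\to\infty}\angle(\hat x_2',x)$ equals
\[
\Big(\frac n\varsigma+2c_n\varsigma+o(1)\Big)\sqrt{\frac{\eps\delta}{g}},\qquad
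c_n=\frac{(n-1)^{n-1}e^{1-n}}{(n-1)!},\quad c_1=1 .
\]
\end{prop}

The proof is in Section~\ref{app:props}. With the best $\varsigma$, the ratio of this error to $\Theta$ tends to $\sqrt{2nc_n}$. For $n=1,2,3$ the ratio is $1.41$, $1.21$ and $1.27$. None of these filters is optimal, and the second order is the best of the three. This agrees with the choice made empirically in \cite{Ben}.

\section{Conclusion}

The best guaranteed tilt accuracy of an accelerated body is determined by the scalar equation \eqref{eq:ode} and is attained by the filter \eqref{eq:est}. A body-frame velocity sensor improves it. Bias estimation and world-frame aiding do not, and a magnetometer does so only below the threshold $\mu^*$. We have not determined the exact tilt error for $0<\mu<\mu^*$, the remainder in Theorem~\ref{th:att} for $\mu>0$, or the limit when a magnetometer and world-frame aiding are used together.

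\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:ode}}\label{app:ode}

The right-hand side of \eqref{eq:ode} is continuous and bounded, so a solution exists. At any time $s>0$ with $\alpha+\eps s\le\pi/2$ and $\xi(s)\le-\delta$, we have $\dot\xi>g\sin\phi_0-\rho=0$. Considering the minimum of $\xi$ shows that $\xi>-\delta$ on $(0,T_\alpha]$.

The right-hand side is nonincreasing in $\xi$ for $\xi\le0$, and locally Lipschitz for $|\xi|<V$. The first property gives uniqueness near $s=0$, and the second gives it afterwards.

On $(0,T_\alpha)$ we have
\[
\ddot\xi=g\eps\cos(\alpha+\eps s)+\eps\,\frac{\xi}{\zeta(\xi)}\,\dot\xi ,
\]
so $\dot\xi$ remains positive once it is positive. It is positive at times arbitrarily close to $0$, because $\xi>-\delta$. Thus $\xi$ is strictly increasing.

Both $\zeta(\xi)$ and $K$ are positive, bounded and $C^1$ on $(0,T_\alpha)$. They increase while $\xi<0$ and decrease while $\xi>0$. Hence they have limits at the endpoints and integrable derivatives. \qed

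\subsection{Indistinguishable motions}\label{app:tools}

A \emph{profile} consists of absolutely continuous functions $\phi,\xi,z$ and a measurable function $b$ such that
\begin{equation}\label{eq:profile}
|\dot\phi|\le\eps,\quad |b|\le\eta,\quad |\xi|\le\delta,\quad \xi^2+z^2\le V^2,\quad
\dot\xi=g\sin\phi-b-\dot\phi z .
\end{equation}
The solution of \eqref{eq:ode}, with $\phi=\alpha+\eps s$, $z=\zeta(\xi)$ and $b=\eta$, is a profile on $[0,T_\alpha]$. We call it the \emph{$\alpha$-arc}.

The $\phi_0$-arc extends to all negative times. Keep $\xi=-\delta$ and $z=\zeta_0$, and solve one of the following equations backwards from $\phi(0)=\phi_0$.
\begin{itemize}
\item[(P1)] $\dot\phi=\eps c$ and $b=\eta c$, where $c=(g/\rho)\sin\phi$. If $\rho=0$, take $\phi=c=0$.
\item[(P2)] For $\phi_0<\pi/2$ only: $b=\eta$ and $\dot\phi=(g\sin\phi-\eta)/\zeta_0$. If $\zeta_0=0$, take $\phi=\phi_0$.
\end{itemize}
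The angle stays between $\phi_0$ and the equilibrium of its equation, which is $0$ in (P1) and $\arcsin(\eta/g)$ in (P2). Thus $g\sin\phi\le\rho$, which gives $0\le\dot\phi\le\eps$ and, in (P1), $0\le c\le1$. So \eqref{eq:profile} holds. After a time shift we obtain, for every $t>0$, an \emph{extremal profile} on $[0,t]$ with $\phi(t)=\Theta$.

The next lemma turns such functions into pairs of experiments. Given an orthonormal triple $(f_1,f_2,f_3)$ and $\beta\in[0,\pi/2)$, put
\[
a_0=\sin\phi\,f_1+\cos\phi\,f_2,\qquad a_1=\cos\phi\,f_1-\sin\phi\,f_2,
\]
\[
a=\cos\beta\,a_0+\sin\beta\,f_3,\qquad \vw=-\xi a_0+za_1 .
\]
Then
\begin{equation}\label{eq:acc}
\dot\vw=-(\dot\xi+\dot\phi z)\,a_0+(\dot z-\dot\phi\xi)\,a_1 .
\end{equation}

\begin{lem}\label{lem:mirror}
Suppose that on $[0,t]$ we have $|\dot\phi|\le\eps$, $|\xi|\le\delta$, $\xi^2+z^2\le V^2$ and $|a\cdot(\dot\vw+ge_z)|\le\eta$. Then there are two experiments with the same $y_g,y_a,y_v$ whose tilts at time $t$ are $2\arcsin|a(t)\cdot e_z|$ apart.

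Suppose also that $|a\cdot m|\le\mu$ on $[0,t]$, and let $e_E$ be a horizontal unit vector orthogonal to $m$. Then the two experiments can also have the same $y_m$, with attitudes at time $t$ that are $2\arccos|a(t)\cdot e_E|$ apart.
\end{lem}

\begin{proof}
Let the body turn about $f_3$ together with $a$, so that $Re_x=a$ and $\|\omega\|=|\dot\phi|$. Give it the world velocity $\vw$. Set $P=I-2e_xe_x^T$ and $P'=I-2e_Ee_E^T$.

The mirror image $(R',v')=(P'RP,Pv)$ is a motion with angular velocity $-P\omega$. Since $P'$ fixes $e_z$ and $m$, its velocity, tilt, specific force and magnetic vector are the images under $P$ of
\[
v,\qquad R^Te_z,\qquad R^T(\dot\vw+ge_z),\qquad R^Tm .
\]
Take $y_g=0$, and let $y_v,y_a,y_m$ be the projections of the true values on the plane orthogonal to $e_x$. These readings are the same for both motions. In both, the errors have norms
\[
|\dot\phi|,\qquad |a\cdot\vw|=\cos\beta\,|\xi|,\qquad |a\cdot(\dot\vw+ge_z)|,\qquad |a\cdot m|,
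\]
so they are admissible.

The tilts are $x$ and $Px$, with $x\cdot e_x=a\cdot e_z$. Finally, $R'R^T=P'(I-2aa^T)$ is a product of two reflections, hence a rotation by $2\arccos|a\cdot e_E|$.
\end{proof}

For a profile, choose $f_1=e_z$ and $\beta=0$. Then \eqref{eq:profile} and \eqref{eq:acc} give
\begin{equation}\label{eq:planar}
a\cdot(\dot\vw+ge_z)=b,\qquad a\cdot e_z=\sin\phi,\qquad
a\cdot m=\ell_h(\phi):=m_z\sin\phi+h\cos\phi .
\end{equation}
Here $h=f_2\cdot m$ can be given any value in $[-m_h,m_h]$.

Two of the constructions below need some slack in the velocity bounds. For $0<\kappa<1$, let $\phi_0^\kappa$ and $\Theta^\kappa$ be the angles associated with $(\kappa\delta,\kappa V)$ in place of $(\delta,V)$.

\begin{lem}\label{lem:slack}
As $\kappa\uparrow1$, we have $\phi_0^\kappa\to\phi_0$ and $\liminf\Theta^\kappa\ge\Theta$.
\end{lem}

\begin{proof}
The first claim is clear. Suppose that $\Theta^\kappa\to\theta<\Theta$ along a sequence. The corresponding arcs eventually run from $-\kappa\delta$ to $\kappa\delta$, and they are uniformly Lipschitz. A subsequence converges to a solution of \eqref{eq:ode} with $\alpha=\phi_0$ that reaches $\delta$ at the angle $\theta$. Uniqueness gives $\Theta\le\theta$, a contradiction.
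\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{app:main}

1) We use the local time $s\in[0,T_\alpha]$ on the window, and write $\phi=\alpha+\eps s$ and $\zeta=\zeta(\xi)$. Substituting \eqref{eq:dyn} into \eqref{eq:est} and integrating by parts gives
\[
U-g\int Ku=\int K\nu-\big[KQn_v\big]_0^{T_\alpha}-\int\big(\dot Kw+K\,\Omega\times w\big).
\]
The two terms of the last integrand are orthogonal. Therefore
\begin{equation}\label{eq:B}
\Big\|U-g\int Ku\Big\|\le B:=\eta\int K+\delta\big(K(0)+K(T_\alpha)\big)+V\int\sqrt{\dot K^2+\eps^2K^2}.
\end{equation}

The choice \eqref{eq:K} of the kernel yields the identity
\[
-\dot K\xi+\eps K\zeta=\frac{\eps KV^2}{\zeta}=V\sqrt{\dot K^2+\eps^2K^2}.
\]
Multiply \eqref{eq:ode} by $K$ and integrate by parts, using $\xi(0)=-\delta$ and $\xi(T_\alpha)=\delta$. We obtain
\[
g\int K\sin\phi=\eta\int K+\delta\big(K(0)+K(T_\alpha)\big)+\int(-\dot K\xi+\eps K\zeta)=B .
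\]
Together with \eqref{eq:B}, this shows that for every $d\in\Sp$,
\begin{equation}\label{eq:key}
d\cdot U\ge g\int_0^{T_\alpha}K(s)\big(d\cdot u(s)-\sin\phi(s)\big)\,ds .
\end{equation}

Suppose $d\cdot u(T_\alpha)\ge\sin\theta_\alpha$. Since $u$ moves at speed at most $\eps$,
\[
\angle(d,u(s))\le\frac\pi2-\theta_\alpha+\eps(T_\alpha-s)=\frac\pi2-\phi(s).
\]
Hence the integrand in \eqref{eq:key} is nonnegative. For $d=u(T_\alpha)$ it is positive on $(0,T_\alpha)$, because $\theta_\alpha<\pi/2$. Fact (F2) proves item 1. The argument holds for any fixed unit vector in place of $e_z$, which justifies its use with \eqref{eq:virtual}.

2) Item 1 gives $\min\{\cE(t),\pi/2\}\le\Theta_t$. Conversely, consider any profile on $[0,t]$ with $\phi(t)=\theta\in[0,\pi/2]$. By \eqref{eq:planar} and Lemma~\ref{lem:mirror}, it produces two indistinguishable tilts at distance $2\theta$. By (F1), $\cE(t)\ge\theta$. The extremal profile thus gives $\cE(t)\ge\Theta$, and hence $\Theta_t\ge\Theta$.

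Now let $\Theta<\theta<\Theta_t$ and $\alpha=\max(\phi_0,\theta-\eps t)$. If $\theta_\alpha<\theta$, then $T_\alpha\le t$ and so $\Theta_t<\theta$, which is false. Thus $\theta_\alpha\ge\theta>\Theta$, which forces $\alpha=\theta-\eps t$. The $\alpha$-arc restricted to $[0,t]$ is then a profile ending at $\theta$. This proves $\cE(t)\ge\Theta_t$. For $t\ge T$ we also have $\Theta_t\le\Theta$ by definition.

3) The two tilts above are at Euclidean distance $2\sin\theta$, which gives the lower bound. For the upper bound, the estimate $0$ has error $1$, and item 1 gives
\[
\|x-\cos\theta_\alpha\,\hat x\|^2=1-2\cos\theta_\alpha\,(x\cdot\hat x)+\cos^2\theta_\alpha\le\sin^2\theta_\alpha .
\]

4) Put $\Delta=\Theta-\phi_0$ and $J=\int_{\phi_0}^{\Theta}(\sin\psi-\sin\phi_0)\,d\psi$. Along the $\phi_0$-arc, $0\le\zeta-\zeta_0\le V-\zeta_0\le\delta$. Integrating \eqref{eq:ode} gives $J\le(2+\Delta)\eps\delta/g$, so $\Delta\to0$. Thus eventually $\Theta<\pi/2$ and $\xi(T)=\delta$, and the same integration gives $J\ge2\eps\delta/g$. Since $J=(1+o(1))\Delta^2/2$, the claim follows. \qed

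\medskip
For Remark~\ref{rem:acc}, use the extremal profile with (P2). Both $g\sin\phi-\eta$ and $\dot\xi$ lie in $[0,A_0]$, and $|\dot z|\le\delta A_0/\zeta_0$. The stated bound follows from \eqref{eq:acc}.

\subsection{Proof of Theorem~\ref{th:bias}}\label{app:bias}

Fix $\kappa<1$. Take the extremal profile on $[0,t]$ for $(\kappa\delta,\kappa V)$, with extension (P1). Setting $c=1$ on the arc, we have $\dot\phi=\eps c$ and $b=\eta c$ throughout, with $0\le c\le1$. We imitate this profile with constant biases by spinning the body.

Choose smooth functions $\chi_j$ such that $(\cos\chi_j,\sin\chi_j)$ converges weakly-$*$ to $(c,0)$ in $L^\infty(0,t)$. To obtain them, alternate between $\arccos c$ and $-\arccos c$ on intervals of length $t/j$, and approximate the result in $L^1$. Let $Q_j$ be the rotation about $e_z$ by the angle $\chi_j$, and put
\[
y_g=\dot\chi_je_z,\quad n_g=\eps e_y,\quad n_a=-\eta e_x,\quad \Omega_j=Q_jn_g,\quad \nu_j=Q_jn_a .
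\]
Solve $\dot E_j=S(\Omega_j)E_j$ in $SO(3)$, with a final value for which $u_j=E_je_z$ satisfies $u_j(t)=(\sin\Theta^\kappa,0,\cos\Theta^\kappa)$. Let $\Pi$ be the projection orthogonal to $e_z$, and define $p_j\perp e_z$ by
\begin{equation}\label{eq:pj}
\dot p_j=z\,\Omega_j\times e_z-g\Pi u_j-\nu_j,\qquad p_j(t)=-\xi(t)e_x .
\end{equation}

The weak-$*$ limits of $\Omega_j$ and $\nu_j$ are $\dot\phi\,e_y$ and $-b\,e_x$. The functions $u_j$ are uniformly Lipschitz, and every uniform limit solves $\dot u=\dot\phi\,e_y\times u$. Hence $u_j\to(\sin\phi,0,\cos\phi)$ uniformly. By \eqref{eq:pj} and \eqref{eq:profile}, $p_j\to-\xi e_x$ uniformly. Since $\kappa<1$, for large $j$ the vector $w_j=p_j+ze_z$ satisfies $\|w_j\|\le V$, and $\|p_j\|\le\delta$.

Set $R=E_j^TQ_j$ and $v=Q_j^Tw_j$. This is a motion with $\omega=y_g-n_g$, and $y_v=ze_z$ is an admissible velocity reading. Because $\Omega_j\times p_j$ is parallel to $e_z$, equations \eqref{eq:dyn} and \eqref{eq:pj} give $\Pi Q_jy_a=0$. Thus all three readings are parallel to $e_z$.

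Let $H=\operatorname{diag}(-1,-1,1)$. The motion $(RH,Hv)$, with errors $Hn_g,Hn_a,Hn_v$, has the same readings. Its biases are also constant. It has the same world velocity $Rv$, and we give it the same initial position. The two tilts $x(t)$ and $Hx(t)$ are $2\Theta^\kappa$ apart. Fact (F1) and Lemma~\ref{lem:slack} complete the proof. \qed

\subsection{Proof of Theorem~\ref{th:mag}}\label{app:mag}

1) Clearly $\cE_m(t)\le\Theta$. Fix $\theta\in(\phi_0,\Theta)$, and let $\mu_1(\theta),\mu_2(\theta)$ be given by \eqref{eq:mu} with $\theta$ in place of $\Theta$. Choose
\[
h=\max\Big(-m_z\tan\frac{\phi_0+\theta}{2},\,-m_h\Big).
\]
The function $\ell_h$ of \eqref{eq:planar} is nondecreasing on $[0,\pi/2]$, and
\[
\ell_h(\phi_0)\ge-\mu_1(\theta),\qquad \ell_h(\theta)=\max(\mu_1(\theta),\mu_2(\theta)).
\]
If $m_z>0$, both $\mu_i(\theta)$ increase strictly with $\theta$, so $|\ell_h|<\mu$ on $[\phi_0,\theta]$. If $m_z=0$, then $\ell_h\equiv0$. In either case, $|\ell_h|\le\mu$ on $[\phi_0-\sigma,\theta]$ for some $\sigma>0$. It suffices to construct a profile on $[0,t]$ whose angle stays in this interval and ends at $\theta$.

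By Lemma~\ref{lem:slack}, choose $\kappa<1$ with $\phi_0-\sigma<\phi_0^\kappa\le\phi_0$ and $\Theta^\kappa>\theta$. Take the $\phi_0^\kappa$-arc for $(\kappa\delta,\kappa V)$, stopped at the angle $\theta$ and shifted to end at time $t$. Let $t_0$ be its starting time. If $t_0\le0$, we are done.

Otherwise, extend it to $[0,t_0]$ as follows. Put $b=\eta$. Let $\phi_j$ be a triangular wave with slopes $\pm\eps$ that stays within $1/j$ of $\phi_0^\kappa$ and ends at that value. Let $z_j$ be Lipschitz, with $|z_j|\le\kappa\zeta_0$ and $z_j(t_0)=\kappa\zeta_0$, and equal to $\kappa\zeta_0\operatorname{sign}\dot\phi_j$ outside a set of measure $1/j$. Define $\xi_j$ by the equation in \eqref{eq:profile}, with $\xi_j(t_0)=-\kappa\delta$. Then, in $L^1$,
\[
\dot\xi_j\to g\sin\phi_0^\kappa-\eta-\eps\kappa\zeta_0=0 .
\]
Hence $\xi_j\to-\kappa\delta$ uniformly, and for large $j$ we have the required profile for $(\delta,V)$. Lemma~\ref{lem:mirror} and (F1) give $\cE_m(t)\ge\theta$. Let $\theta\uparrow\Theta$.

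2) Put $(k_1,k_0)=(\cos\phi_0,\cos\Theta)$ if $\mu<\mu_1$. Otherwise $\mu<\mu_2$, and we put $(k_1,k_0)=(1,0)$. With $U$ given by \eqref{eq:est} for $\alpha=\phi_0$, and with $\lambda>0$ to be chosen, define
\[
U_\lambda=U+\lambda\big(k_1(Qy_m)(t)-k_0(Qy_m)(t-T)\big).
\]
Let $\mathcal C$ be the set of $\eps$-Lipschitz curves $a:[0,T]\to\Sp$. It is compact for uniform convergence. With $\phi(s)=\phi_0+\eps s$, define two continuous functionals on $\mathcal C$:
\[
D(a)=g\int_0^TK\,(a\cdot e_z-\sin\phi)\,ds,\qquad
G(a)=\big(k_1a(T)-k_0a(0)\big)\cdot m-(k_1+k_0)\mu .
\]
For any experiment and any $d\in\Sp$, the curve $a(s)=E(t-T+s)^Td$ belongs to $\mathcal C$ by \eqref{eq:dyn}. Moreover, \eqref{eq:key} gives
\begin{equation}\label{eq:DG}
d\cdot U_\lambda\ge D(a)+\lambda G(a).
\end{equation}

Let $\mathcal C_0$ be the compact subset of $\mathcal C$ on which $a(T)\cdot e_z\ge\sin\Theta$. A curve in $\mathcal C_0$ has latitude at least $\phi(s)$ at time $s$, so $D\ge0$ on $\mathcal C_0$. If $D(a)=0$, the latitude equals $\phi(s)$ for all $s$. It then changes at the full speed $\eps$, so $a$ follows a meridian. Consequently $a\cdot m=\ell_h(\phi)$ for a constant $h\in[-m_h,m_h]$. For the two choices of $(k_1,k_0)$ we get, respectively,
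\[
G(a)=m_z\sin(\Theta-\phi_0)-(\cos\phi_0+\cos\Theta)\mu>0,\qquad
G(a)\ge\mu_2-\mu>0 .
\]

Thus $D$ is bounded below by a positive constant on the compact set $\mathcal C_0\cap\{G\le0\}$. For small $\lambda>0$, it follows that $D+\lambda G>0$ on $\mathcal C_0$. The compact set $\{D+\lambda G\le0\}$ is then disjoint from $\mathcal C_0$. Hence there is $\theta\in(0,\Theta)$ such that $a(T)\cdot e_z<\sin\theta$ on that set.

By \eqref{eq:DG}, $d\cdot U_\lambda>0$ whenever $d\cdot u(t)\ge\sin\theta$. The constants $\lambda$ and $\theta$ do not depend on the experiment. By (F2), the direction of $Q^TU_\lambda$ has worst-case error at most $\theta$. \qed

\subsection{Proof of Theorem~\ref{th:att}}\label{app:att}

\emph{Lower bounds.} Take the extremal profile for $(g',\eta')$ with extension (P2), so that $b\equiv\eta'$ and $\phi(t)=\Theta'$. In Lemma~\ref{lem:mirror}, choose
\[
f_1=m^\perp,\qquad f_2=e_E=m\times m^\perp,\qquad f_3=-m,\qquad \beta=\arctan\mu .
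\]
Then $|a\cdot m|=\sin\beta\le\mu$ and $a\cdot e_z=m_h\cos\beta\sin\phi-m_z\sin\beta$. By \eqref{eq:acc},
\[
a\cdot(\dot\vw+ge_z)=\cos\beta\,(\eta'-g'\sin\phi)+g'\cos\beta\sin\phi-gm_z\sin\beta=\eta\cos\beta .
\]
The lemma therefore applies. Since $a(t)\cdot e_E=\cos\beta\cos\Theta'$, fact (F1) gives the lower bound in item 1. This bound equals $r+O(r^3)$ as $r\to0$. For $\mu=0$ it equals $\Theta'$. In that case $a(t)\cdot e_z=m_h\sin\Theta'$, which also gives $\cE_m(t)\ge\arcsin(m_h\sin\Theta')$.

\emph{Upper bounds.} Write the TRIAD rule as $\hat R^T=\mathcal T(y_m,\hat e)$. The map $\mathcal T$ commutes with rotations, so
\[
R\hat R^T=\mathcal T(m+p,\,m^\perp+q)\qquad\text{with }\|p\|\le\mu,\ \|q\|\le\Theta' .
\]
It is smooth near $(m,m^\perp)$, where it takes the value $I$. Its differential at that point sends $(p,q)$ to the rotation vector
\[
m\times p+(q\cdot e_E)\,m .
\]
The two terms are orthogonal, so this vector has norm at most $r$. All orthonormal pairs are equivalent under rotation. Taylor's formula therefore gives an error of at most $r+Cr^2$ for $r\le r_0$, with absolute constants $C$ and $r_0$. Taking $C\ge\pi/r_0^2$ covers $r>r_0$.

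If $\mu=0$, then $y_m$ is exact and orthogonal to $R^Tm^\perp$. Projecting $\hat e$ and normalizing can only increase its positive inner product with $R^Tm^\perp$. Hence $\hat R^Tm^\perp$ is within $\Theta'$ of $R^Tm^\perp$, and the attitude error is at most $\Theta'$.

Finally, still for $\mu=0$, set $X=m_zy_m+m_h\cos\Theta'\,\hat R^Tm^\perp$. Since $x=m_zy_m+m_hR^Tm^\perp$,
\[
x\cdot X\ge m_z^2+m_h^2\cos^2\Theta'=\|X\|^2 .
\]
Thus $\cos\angle(X,x)\ge\|X\|=\sqrt{1-m_h^2\sin^2\Theta'}$, which proves item 2. \qed

\subsection{Proofs of Propositions~\ref{pr:fin} and~\ref{pr:comp}}\label{app:props}

For Proposition~\ref{pr:fin}, note that \eqref{eq:second} preserves $\Sp$. The vector $Q\hat x'$ is constant between updates, while $u$ moves at speed at most $\eps$. Since $\eps T\le\Theta$, we have
\[
\beta':=\angle(\hat x',x)\le\Theta_N:=(1+1/N)\Theta .
\]
Put $\beta=\angle(\hat x,x)$. Wherever $0<\beta<\pi/2$, equations \eqref{eq:dyn} and \eqref{eq:second} give
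\[
\frac{d}{dt}\cos\beta\ge\gamma\big(\cos\beta'\sin^2\beta-\sin\beta'\sin\beta\cos\beta\big)-\eps\sin\beta ,
\]
that is, $\dot\beta\le\eps-\gamma\sin(\beta-\beta')$. The right-hand side is negative when $\bar\theta<\beta<\pi/2$. Since $\beta(T)\le\Theta$, the angle $\beta$ never exceeds $\bar\theta$.

For Proposition~\ref{pr:comp}, put $\varpi=\varsigma\sqrt{g\eps/\delta}$. In the gyrometer frame, the first step of the observer of \cite{Ben} is linear and time invariant. Eliminating its internal variables gives, up to an exponentially decaying term,
\[
g\,Q\hat x_2'=k*\Big(Qy_a-\frac{d}{dt}(Qy_v)\Big),\qquad
k(s)=\frac{\varpi^ns^{n-1}e^{-\varpi s}}{(n-1)!}\,\mathbf 1_{s\ge0},
\]
where the derivative is taken in the sense of distributions. Up to such a term, \eqref{eq:dyn} then yields
\[
Q\hat x_2'-u=(k*u-u)-\frac1g\,k*(\Omega\times w)-\frac1g\int(Qn_v)(t-s)\,dk(s).
\]
The kernel $k$ has mass $1$, mean $n/\varpi$ and total variation $2c_n\varpi$. The three terms are therefore bounded by $\eps n/\varpi$, $\eps V/g$ and $2c_n\varpi\delta/g$. The second is $o(\sqrt\eps)$, which gives the upper bound.

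For the lower bound, keep the body at rest and let $n_g$ be a constant horizontal vector of norm $\eps$. Then $u$ moves along a great circle. The component of the first term along $d=-\dot u(t)/\eps$ is
\[
\int k(s)\sin(\eps s)\,ds=(1+o(1))\,\eps n/\varpi .
\]
Choose $(Qn_v)(t-s)=-\delta d$ where $dk$ is positive and $\delta d$ elsewhere. The third term then attains its bound in the same direction $d$, which is orthogonal to $u(t)$. Repeating this pattern at increasingly separated times gives the stated upper limit. \qed

\end{document}
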